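# Transmit Antenna Selection for Spatial Multiplexing Systems: The Optimal Diversity-Multiplexing Tradeoff

Claude

*Autonomous unpublished manuscript*

## Abstract

Antenna selection lets a spatial multiplexing (SM) system send $L$ independently encoded streams from $L$ out of $N_T$ transmit antennas. With $N_R$ receive antennas and conventional linear or decision-feedback receivers, the best diversity order in Rayleigh fading is known to be $(N_T-L+1)(N_R-L+1)$. This paper removes the restrictions on the receiver and on $L$. For equal-rate streams with total multiplexing gain $r$, the optimal diversity-multiplexing tradeoff over all selection rules, codes and receivers is shown to be
$$\min\{(N_T-L+1)N_R(1-r/L),\ d_{N_T,N_R}(r)\},$$
where $d_{N_T,N_R}$ is the Zheng–Tse curve of the full array. For $L\le N_R$ the first term is the minimum. It is attained by uncoded QAM and a lattice-reduction-aided linear receiver, after examining only $N_T-L+1$ antenna subsets. We also obtain the leading constant of the outage probability and, under a condition on the array sizes, the tradeoff for unequal rates.

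## I. Introduction

The cost of a multiple-antenna link is driven largely by its RF chains. Antenna selection saves chains by connecting them to a channel-dependent subset of the antennas [1]. The basic theoretical question is how much reliability this choice provides.

When the selected antennas are encoded jointly, the answer is known: Jiang and Varanasi [2] found the optimal diversity-multiplexing tradeoff, in the sense of Zheng and Tse [3].

For independently encoded streams, the known exact results concern particular receivers. Zhang, Dai, Zhou and Hughes [4] studied linear and decision-feedback (DF) receivers. They proved that the optimal diversity order lies between $(N_T-L+1)(N_R-L+1)$ and $(N_T-L+1)(N_R-1)$, which settles $L=2$. Jaldén and Ottersten [5] proved that the lower value is exact for zero-forcing linear and DF receivers.

Maximum-likelihood (ML) receivers, joint transmit and receive selection, and the multiuser setting were left as future work in [4]. With an unrestricted receiver, the problem is that of choosing $L$ out of $N_T$ single-antenna users in a multiple-access channel. The case $L=N_T$, with no selection, was solved by Tse, Viswanath and Zheng [6]. Lu, Elia and Singh [7] gave an upper bound on the tradeoff of one rule, adapted from the greedy algorithm of [2]; see also [8]. Selection rules for lattice-reduction-aided receivers [9], [10] were proposed in [11], [12]. To our knowledge, the optimal tradeoff has not been determined for general $L$.

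In this paper we determine it for all $N_T$, $N_R$, $L$ and $r$. For $L\le N_R$, the factor $N_R-L+1$ of [4], [5] rises to $N_R$, and no receiver can do better. For example, take $N_T=4$ and $N_R=L=3$. The diversity order is 2 for the receivers of [4], and the bound in [7] for greedy selection with ML decoding is 4. The optimum is 6.

The method is to discard antennas one at a time. Whenever a subset is bad, one of its columns lies in a small region determined by the others. That column is removed and never used again, so the probabilities of the successive removals multiply.

Section II gives the model and the converse. Section III treats $L\le N_R$, and Section IV treats general $L$. Section V considers unequal rates, and Section VI concludes.

## II. System Model and Problem Formulation

Let $\mathbf H=[\mathbf h_1,\dots,\mathbf h_{N_T}]$ be an $N_R\times N_T$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, known to the receiver. Write $\mathbf H_T$ for the columns indexed by a set $T$. A selection rule chooses, as a function of $\mathbf H$, a set $S$ of $L\le N_T$ antennas and an assignment of the streams to them. Over a block of $t$ channel uses,
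$$\mathbf Y=\sqrt\rho\,\mathbf H_S\mathbf X+\mathbf N, \tag{1}$$
where $\mathbf N$ has i.i.d. $\mathcal{CN}(0,1)$ entries and $\rho$ is the SNR per stream.

The rows of $\mathbf X$ carry independent uniform messages. Each row is taken from its own codebook of $2^{tR}\ge2$ words, with average energy at most $t$. The block length $t$ is arbitrary but does not depend on $\rho$. Logarithms are to base 2, and we put
$$J=N_T-L+1,\qquad s=\lim_{\rho\to\infty}\frac{R}{\log\rho},\qquad r=Ls\le\min(L,N_R).$$

Let $P_e$ be the probability that some message is decoded incorrectly. The optimal tradeoff $d^*(r)$ is the supremum of $\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$ over all selection rules, codes and receivers.

We write $f\doteq\rho^{-d}$ if $\log f/\log\rho\to-d$, and $f\mathrel{\dot\le}\rho^{-d}$ if the upper limit is at most $-d$. The letter $C$ denotes constants independent of $\rho$, the rates and the channel.

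Two standard facts are used. First, the density of $\mathbf h_k$ is at most $\pi^{-N_R}$. Hence, for any $\mathbf a$ and any positive definite $\boldsymbol\Sigma$,
$$\Pr\big((\mathbf h_k-\mathbf a)^*\boldsymbol\Sigma^{-1}(\mathbf h_k-\mathbf a)\le1\big)\le\det\boldsymbol\Sigma/N_R!. \tag{2}$$
Also $\Pr(\|\mathbf h_k\|^2\le x)\sim x^{N_R}/N_R!$ as $x\to0$.

Second, let $d_{m,n}$ be the piecewise linear function through the points $(k,(m-k)(n-k))$, $0\le k\le\min(m,n)$. By [3], an $n\times m$ matrix $\mathbf G$ with i.i.d. $\mathcal{CN}(0,1)$ entries satisfies
$$\Pr\big(\log\det(\mathbf I+\rho\mathbf G^*\mathbf G)\le(x+o(1))\log\rho\big)\doteq\rho^{-d_{m,n}(x)} \tag{3}$$
for $0<x\le\min(m,n)$. By monotonicity, the upper bound also holds at $x=0$.

The following lemma is the chain conditioning of [4, Lemmas II and VI] in a general form. We will apply it to orders that depend on $\mathbf H$, by taking a union bound over the finitely many possibilities.

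**Lemma I:** *Fix distinct indices $e_1,\dots,e_n$ and let $A_j=\{1,\dots,N_T\}\setminus\{e_1,\dots,e_j\}$. Suppose the event $\mathcal E_j$ depends only on $\mathbf h_{e_j}$ and $\mathbf H_{A_j}$, with $\Pr(\mathcal E_j\mid\mathbf H_{A_j})\le q_j$. If the event $\mathcal F$ depends only on $\mathbf H_{A_n}$, then*
$$\Pr(\mathcal E_1\cap\dots\cap\mathcal E_n\cap\mathcal F)\le q_1\cdots q_n\Pr(\mathcal F).$$

*Proof:* The events $\mathcal E_2,\dots,\mathcal E_n,\mathcal F$ are determined by $\mathbf H_{A_1}$. Conditioning on this matrix extracts the factor $q_1$. Now repeat. ∎

**Proposition I:** $d^*(r)\le\min\{JN_R(1-s),\ d_{N_T,N_R}(r)\}$.

*Proof:* Fix $0<\eta<1$. Suppose a uniform message of $b\ge1$ bits is observed with mutual information at most $(1-\eta)b$. By Fano's inequality, the error probability $p$ satisfies $h_2(p)+p\ge\eta$, where $h_2$ is the binary entropy. So $p$ is bounded away from zero.

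Consider the event that $\log(1+\rho\|\mathbf h_k\|^2)\le(1-\eta)R$ for $k=1,\dots,J$. Its probability is $\doteq\rho^{-JN_R(1-(1-\eta)s)}$. Every $L$-set contains one of these $J$ antennas. The stream on that antenna has mutual information at most $(1-\eta)tR$, even if the other messages are revealed. Letting $\eta\to0$ gives the first bound.

For the second bound we may assume $r>0$, since $JN_R\le d_{N_T,N_R}(0)$. The input covariance, averaged over time, is diagonal with entries at most 1. The $L$ messages together therefore have mutual information at most $t\log\det(\mathbf I+\rho\mathbf H^*\mathbf H)$. By (3), this is at most $(1-\eta)tLR$ with probability $\doteq\rho^{-d_{N_T,N_R}((1-\eta)r)}$. Again let $\eta\to0$. ∎

## III. Diversity Order and Diversity-Multiplexing Tradeoff when $L\le N_R$

This is the range considered in [4], [5].

**Theorem I:** *If $L\le\min(N_T,N_R)$, then*
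$$d^*(r)=(N_T-L+1)\,N_R\,(1-r/L),\qquad 0\le r\le L. \tag{4}$$
*This tradeoff is attained with uncoded QAM and a linear or DF receiver working in an LLL-reduced basis. The selection rule examines $N_T-L+1$ subsets and depends on neither the SNR nor the rate. The optimal tradeoff is unchanged if the receiver may keep only $K$ selected antennas, for any $L\le K\le N_R$.*

Proposition I gives the upper bound. We now construct the scheme.

### A. The Selection Algorithm

Regard $\mathbf H_S\mathbb Z[i]^L$ as a real lattice of rank $2L$. Start from $S_1=\{1,\dots,L\}$, and for $j=1,\dots,J$ do the following.

1. Compute an LLL-reduced basis [13] of $\mathbf H_{S_j}\mathbb Z[i]^L$. Write its first vector as $\mathbf H_{S_j}\mathbf z$, and record $\mu_j=\|\mathbf H_{S_j}\mathbf z\|^2$.
2. Let $e_j\in S_j$ be an index maximizing $|z_e|$.
3. If $j<J$, form $S_{j+1}$ by replacing $e_j$ with antenna $L+j$.

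Finally select the $S_j$ with the largest $\mu_j$, and call this value $\mu$.

The next lemma is proved in Appendix A. It is a conditional version of the lattice-point count in [10].

**Lemma II:** *Let $L\le N_R$, let $\mathbf B$ be a fixed $N_R\times(L-1)$ matrix, let $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I)$, and let $0<x\le1/2$. Consider the event that*
$$\|z_0\mathbf h+\mathbf B\mathbf z\|^2\le x$$
*for some Gaussian integers $z_0\ne0,z_1,\dots,z_{L-1}$ with all $|z_k|\le|z_0|$. Its probability is at most $Cx^{N_R}\log(1/x)$, uniformly in $\mathbf B$.*

**Proposition II:** $\Pr(\mu\le x)\le C\big(x^{N_R}\log(1/x)\big)^J$ *for* $0<x\le1/2$.

*Proof:* There are at most $L^J$ possible sequences $(e_1,\dots,e_J)$, and each determines the sets $S_j$. Fix one. If it occurs and $\mu\le x$, then for every $j$ the event of Lemma II holds with $\mathbf h=\mathbf h_{e_j}$ and $\mathbf B=\mathbf H_{S_j\setminus\{e_j\}}$. The set $S_j\setminus\{e_j\}$ contains none of $e_1,\dots,e_j$, so Lemma I applies. ∎

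### B. Linear and Decision-Feedback Receivers

An LLL-reduced basis $\mathbf b_1,\dots,\mathbf b_n$, with the usual parameter $3/4$, has two properties:

- Every nonzero lattice vector has length at least $2^{-(n-1)/2}\|\mathbf b_1\|$ [13].
- The sine of the angle between $\mathbf b_k$ and the span of the other basis vectors is at least $(\sqrt2/3)^n$ [14].

With $n=2L$, it follows that each reduced basis vector of the selected lattice has squared distance at least $81^{-L}\mu$ from the span of the others.

Take $t=1$ and square QAM with $2^R$ points and unit average energy. This constellation lies in a translate of $a\mathbb Z[i]$ with $a^2\ge2^{-R}$. The receiver removes the translation, applies a decorrelating or DF detector in the reduced basis, rounds to integers, and changes back to the original basis. Either detector can err only if the noise vector satisfies
$$\|\mathbf n\|^2\ge\tfrac14\,81^{-L}\rho\,2^{-R}\mu .$$

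For each $0<\eta<1$, Proposition II gives $\Pr(\mu\le x)\le C_\eta x^{JN_R-\eta}$ for all $x>0$. The noise is independent of $\mu$ and has finite moments. Therefore
$$P_e\le C'_\eta\,(2^R/\rho)^{JN_R-\eta}.$$
Letting $\eta\to0$ proves (4).

*Remark:* Run the same algorithm with $\mu_j$ equal to the smallest squared projection height among the columns of $\mathbf H_{S_j}$, and discard the column attaining it. The proof of Proposition II then gives the exponent $J(N_R-L+1)$ of [4]. Thus selection multiplies the diversity order by $J$ in both cases, and the loss of $L-1$ receive dimensions comes only from detecting in the antenna basis.

### C. Joint Transmit and Receive Selection

Here we use the classical maximum-volume argument [15]. Given $S$, keep the $L$ rows of $\mathbf H_S$ whose submatrix $\mathbf H'$ has the largest $|\det\mathbf H'|$. By Cramer's rule, $\mathbf H_S=\mathbf A\mathbf H'$ with all $|A_{kl}|\le1$. Hence $\mathbf A\mathbf A^*\preceq LN_R\mathbf I$.

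Multiply the retained outputs by $\mathbf A$ and add independent Gaussian noise of covariance $LN_R\mathbf I-\mathbf A\mathbf A^*$. After scaling, this reproduces (1) at SNR $\rho/(LN_R)$. A constant SNR loss does not change the tradeoff, and discarding antennas cannot improve it. This completes the proof of Theorem I. ∎

## IV. Extension to General $L$

When $L>N_R$ the selected columns are linearly dependent and no longer form a lattice basis. We therefore work with mutual information.

**Theorem II:** *For all $N_T$, $N_R$, $1\le L\le N_T$ and $0\le r\le\min(L,N_R)$,*
$$d^*(r)=\min\big\{(N_T-L+1)N_R(1-r/L),\ d_{N_T,N_R}(r)\big\}. \tag{5}$$
*It is attained with ML decoding at every block length $t\ge\max\{N_TN_R,\ L(N_T+N_R-1)\}$.*

For $L=N_T$, (5) is the multiple-access tradeoff of [6]. Where the second term is the minimum, $L$ independently encoded streams are as reliable as the best space-time code on all $N_T$ antennas.

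### A. The Outage Probability

Call a nonempty set $T$ *deficient* if
$$\log\det(\mathbf I+\rho\mathbf H_T^*\mathbf H_T)<|T|R.$$
The rates $(R,\dots,R)$ lie in the multiple-access capacity region of $\mathbf H_S$ exactly when $S$ has no deficient subset. We select an $S$ attaining
$$\gamma=\max_{|S|=L}\ \min_{\emptyset\ne T\subseteq S}\frac1{|T|}\log\det(\mathbf I+\rho\mathbf H_T^*\mathbf H_T).$$
This rule minimizes the outage probability, which equals $P_{out}=\Pr(\gamma<R)$.

For $|T|=p$, let $\lambda_1\ge\dots\ge\lambda_p\ge0$ be the eigenvalues of $\mathbf H_T^*\mathbf H_T$. Define
$$\tau_T=\rho^{-1}+\lambda_p,\qquad \Delta_T=\prod_{k=1}^p(\rho^{-1}+\lambda_k),\qquad V_T=\Delta_T\,\tau_T^{\,N_R-p}.$$
The *pivot* of $T$ is an index at which a unit eigenvector for $\lambda_p$ has its largest modulus. All ties are broken by fixed measurable rules. This is the pivot of rank-revealing QR factorization [16].

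The next lemma, proved in Appendix B, says that the pivot column is confined to a region of volume about $V_T$.

**Lemma III:** *For fixed $T$, $e\in T$, $v>0$ and $\rho\ge2$,*
$$\Pr\big(e\text{ is the pivot of }T\text{ and }V_T\le v\ \big|\ \mathbf H_{T\setminus\{e\}}\big)\le Cv\log\rho .$$

A deficient set of size $p$ has $\Delta_T<(2^R/\rho)^p$. If $p\le N_R$, then $\tau_T^p\le\Delta_T$ gives $V_T\le\Delta_T^{N_R/p}$. If $p>N_R$, then $\tau_T=\rho^{-1}$. In both cases
$$V_T<v_p:=2^{\max(p,N_R)R}\,\rho^{-N_R}. \tag{6}$$

For $1\le p\le L$ define
$$g(p)=d_{p,N_R}(ps)+(J-1)\big(N_R-\max(p,N_R)\,s\big).$$
In particular $g(1)=JN_R(1-s)$. Appendix C proves the following comparison.

**Lemma IV:** *If $s<1$, $2\le p\le L$ and $g(p)\le g(1)$, then $d_{N_T,N_R}(r)\le g(p)$.*

**Proposition III:** $P_{out}\mathrel{\dot\le}\rho^{-\min\{JN_R(1-s),\,d_{N_T,N_R}(r)\}}$.

*Proof:* The claim is trivial for $s=1$, so let $s<1$. Suppose $\gamma<R$, so that every $L$-set contains a deficient set. Put $A_0=\{1,\dots,N_T\}$. For $j=1,\dots,J$, choose a deficient set $T_j\subseteq A_{j-1}$ of the smallest possible size. Let $e_j$ be its pivot, and put $A_j=A_{j-1}\setminus\{e_j\}$.

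Each step is possible, with $|T_j|\le L$, because $|A_{j-1}|\ge L$. Deleting a column creates no new deficient sets, so
$$|T_1|\le\dots\le|T_J|.$$
Let $\mathcal O_p$ be the event that $\gamma<R$ and $|T_J|=p$.

Fix one of the finitely many sequences $(T_j,e_j)$ with $|T_J|=p$. For $j<J$, let $\mathcal E_j$ be the event that $e_j$ is the pivot of $T_j$ and $V_{T_j}\le v_p$. Let $\mathcal F$ be the event that $T_J$ is deficient. If the fixed sequence occurs, all these events occur, by (6) and $v_{|T_j|}\le v_p$.

Since $T_j\setminus\{e_j\}\subseteq A_j$ and $T_J\subseteq A_{J-1}$, Lemma I applies with $n=J-1$. Together with Lemma III and (3), it gives
$$\Pr(\mathcal O_p)\le C\,(v_p\log\rho)^{J-1}\Pr\big(\{1,\dots,p\}\text{ is deficient}\big)\mathrel{\dot\le}\rho^{-g(p)}. \tag{7}$$
By Lemma IV, $g(p)\ge\min\{g(1),d_{N_T,N_R}(r)\}$ for every $p$. Summing over $p$ finishes the proof. ∎

### B. Codes of Finite Length

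We use Gaussian random coding as in [3], [6]. Draw all codeword entries i.i.d. $\mathcal{CN}(0,1/(4L))$. Consider two message tuples that differ exactly on the streams sent from $T$. By the Chernoff bound, their average pairwise error probability is at most $\det(\mathbf I+\frac{\rho}{8L}\mathbf H_T^*\mathbf H_T)^{-t}$. If antenna $k$ carries rate $R_k$, the conditional error probability averaged over codebooks therefore satisfies
$$\bar P_e(\mathbf H)\le C\sum_{\emptyset\ne T\subseteq S}\left(\frac{2^{\sum_{k\in T}R_k}}{\det(\mathbf I+\rho\mathbf H_T^*\mathbf H_T)}\right)^{t}. \tag{8}$$

By Markov's inequality, all $L$ energy constraints hold with probability at least $3/4$. Likewise, $P_e\le2\,\mathbb E\bar P_e(\mathbf H)$ with probability at least $1/2$. So some admissible codebooks satisfy this bound.

With equal rates, (8) gives $\bar P_e(\mathbf H)\le C\min\{1,2^{t(R-\gamma)}\}$. Write $D(s)$ for the right side of (5) as a function of $s$, and let $s_0=\min(1,N_R/L)$, so that $D(s_0)=0$. Split the range $[s,s_0]$ of $\gamma/\log\rho$ into short intervals, and apply Proposition III at their endpoints. Letting the interval length tend to zero gives
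$$P_e\mathrel{\dot\le}\rho^{-\min_{s\le s'\le s_0}\{D(s')+t(s'-s)\}}.$$
The slopes of $D$ have magnitude at most $\max\{JN_R,\ L(N_T+N_R-1)\}\le t$. The minimum is therefore attained at $s'=s$. With Proposition I, this proves Theorem II. ∎

*Remark:* Suppose the density of $\mathbf H$ is bounded above and below by positive multiples of two i.i.d. zero-mean Gaussian densities, possibly with different variances. The error probability of any scheme is then bounded in the same way, so (4) and (5) still hold. This covers correlated Rayleigh and Rician fading with nonsingular covariance.

### C. The Leading Constant

**Theorem III:** *If $r<L$ and $(N_T-L+1)N_R(1-r/L)<d_{N_T,N_R}(r)$, then*
$$P_{out}\sim\binom{N_T}{L-1}\left[\frac1{N_R!}\left(\frac{2^R-1}{\rho}\right)^{N_R}\right]^{N_T-L+1}\qquad(\rho\to\infty). \tag{9}$$

*Proof:* Let $\mathcal W$ be the event that at least $J$ singletons are deficient. Then $\mathcal O_1\subseteq\mathcal W\subseteq\{\gamma<R\}$. Singletons are deficient independently, each with probability
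$$q\sim\frac1{N_R!}\left(\frac{2^R-1}{\rho}\right)^{N_R}\to0 .$$
Hence $\Pr(\mathcal W)\sim\binom{N_T}{J}q^J\doteq\rho^{-g(1)}$, and $\binom{N_T}{J}=\binom{N_T}{L-1}$.

By Lemma IV and the hypothesis, $g(p)>g(1)$ for all $p\ge2$. So (7) gives $\Pr(\mathcal O_p)=o(\Pr(\mathcal W))$ for these $p$. ∎

*Remark:* When $1<L<N_R$, the hypothesis holds for every $r<L$, as one checks at integer $r$. The event $\mathcal W$ is the outage event of $L$ interference-free streams on the $L$ strongest antennas. Under optimal selection, interference thus costs neither diversity nor asymptotic SNR.

## V. Extension to Unequal Rates

Now let stream $a$ have its own multiplexing gain $s_a$, with $1\ge s_1\ge\dots\ge s_L\ge0$. Such rate tailoring was studied for DF receivers in [17].

**Theorem IV:** *Suppose $L\le\min(N_T,N_R)$ and*
$$(N_T-L+j)(N_R-L+j)\ge jN_T,\qquad j=1,\dots,L-1. \tag{10}$$
*Then the optimal diversity order is*
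$$d=\min_{1\le a\le L}(N_T-a+1)\,N_R\,(1-s_a).$$

Condition (10) is equivalent to $(N_T-L)(N_R-L)+j(N_R-L)\ge j(L-j)$. It holds, for instance, if $N_R\ge2L-1$ or if $(N_T-L)(N_R-L)\ge L^2/4$.

*Proof:* Any $N_T-a+1$ antennas must carry at least one of the streams $1,\dots,a$. The first argument in Proposition I therefore gives the upper bound. For achievability we may assume $d>0$.

*The ordering.* For $n=N_T,N_T-1,\dots,1$, minimize $V_T$ over the nonempty sets of at most $L$ remaining antennas. Give the pivot of the minimizing set the label $n$, remove it, and record
$$c_n=\max\{0,\,-\log V_T/\log\rho\}.$$
Send stream $a$ from the antenna labelled $a$.

The available sets shrink at each step, and $V_T\ge\rho^{-N_R}$. Hence $0\le c_1\le\dots\le c_{N_T}\le N_R$. Put $\sigma=\sum_nc_n$. Round the $c_n$ down to a fixed grid, and apply Lemmas I and III to each possible sequence of sets, pivots and grid values. Refining the grid gives
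$$\Pr(\sigma\ge x)\mathrel{\dot\le}\rho^{-x}\qquad(x\ge0). \tag{11}$$

*A deterministic bound.* Take a set of labels $T=\{a_1<\dots<a_p\}\subseteq\{1,\dots,L\}$. Let $T_i=\{a_1,\dots,a_i\}$ and $G_i=-\log\Delta_{T_i}/\log\rho$, with $\Delta_{\emptyset}=1$ and $G_0=0$.

The ratio $\Delta_{T_i}/\Delta_{T_{i-1}}$ is the reciprocal of a diagonal entry of $(\rho^{-1}\mathbf I+\mathbf H_{T_i}^*\mathbf H_{T_i})^{-1}$. It is therefore at least $\tau_{T_i}$. The set $T_i$ was still available when label $a_i$ was assigned. Since $i\le N_R$, it follows that
$$c_{a_i}\ge G_i+(N_R-i)(G_i-G_{i-1}).$$

Put $w_n=c_n-c_{n-1}\ge0$, with $c_0=0$, and $k_n=|T\cap\{1,\dots,n-1\}|$. Then $c_{a_i}=\sum_{n:k_n<i}w_n$. Use the identity
$$(N_R-k)+(N_R-i)(i-1-k)=(N_R-i+1)(i-k).$$
Induction on $i$ gives
$$G_i\le\sum_{n:k_n<i}w_n\,\frac{i-k_n}{N_R-k_n}. \tag{12}$$

Fix $n$ with $k=k_n<p$, and put $j=p-k$ and $u=N_T-n+1$. The set $T$ has $j$ elements in $\{n,\dots,L\}$, so $u\ge N_T-L+j$. Also $k\le L-j$. Thus (10) gives $u(N_R-k)\ge jN_T$ whenever $k\ge1$. By the definition of $d$,
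$$\sum_{a\in T}(1-s_a)\ge\frac d{N_R}\Big(\frac k{N_T}+\frac ju\Big)\ge\frac du\cdot\frac{j}{N_R-k}.$$
Insert this in (12) with $i=p$, and use $\sum_nw_n(N_T-n+1)=\sigma$. We obtain
$$G_p\le\frac\sigma d\sum_{a\in T}(1-s_a).$$

*The error probability.* If $\sigma\le d$, the last bound and $1-s_a\ge d/(N_TN_R)$ give
$$\frac{\log\det(\mathbf I+\rho\mathbf H_T^*\mathbf H_T)}{\log\rho}-\sum_{a\in T}s_a=\sum_{a\in T}(1-s_a)-G_p\ge\frac{d-\sigma}{N_TN_R}.$$
With $t=N_TN_R$, (8) yields $\bar P_e(\mathbf H)\le\rho^{-\max(0,d-\sigma)+o(1)}$, uniformly in $\mathbf H$. Averaging by means of (11) gives $P_e\mathrel{\dot\le}\rho^{-d}$. ∎

## VI. Conclusions

We have determined the optimal diversity-multiplexing tradeoff of equal-rate, independently encoded spatial multiplexing with transmit antenna selection, for all array sizes and all numbers of streams. For $L\le N_R$ the diversity order is $(N_T-L+1)N_R$. Linear detection in a reduced basis attains it, even with only $L$ RF chains at each end.

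Two cases are not settled here: unequal rates outside the range of Theorem IV, and receive selection with fewer than $\min(L,N_R)$ chains.

## Appendix: Proofs of the Technical Lemmas

### Appendix A: Proof of Lemma II

Put $Z=x^{1-N_R}\ge1$. For a given $z_0$, there are at most $(9|z_0|^2)^{L-1}$ admissible vectors $\mathbf z$. By (2), each satisfies the inequality with probability at most $(x/|z_0|^2)^{N_R}$. Since $L\le N_R$, the values with $|z_0|^2\le Z$ contribute at most
$$9^{L-1}x^{N_R}\sum_{1\le|z_0|^2\le Z}|z_0|^{-2}\le Cx^{N_R}\log(1/x).$$

Let $\mathbf u$ be a unit vector orthogonal to the columns of $\mathbf B$. It exists because $L-1<N_R$. A solution with $|z_0|^2>Z$ forces $|\mathbf u^*\mathbf h|^2\le x/Z=x^{N_R}$. This has probability at most $x^{N_R}$. ∎

### Appendix B: Proof of Lemma III

We may assume $v\le1$. Suppose that $e$ is the pivot and $V_T\le v$. Since $V_T\ge\tau_T^{N_R}$, we have $\rho^{-1}\le\tau_T\le1$. Choose
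$$\tau\in\{2^l/\rho:\ l=0,1,\dots,\lceil\log\rho\rceil\}\quad\text{with}\quad\tau_T\le\tau\le2\tau_T .$$
Put $\mathbf B=\mathbf H_{T\setminus\{e\}}$ and $\boldsymbol\Sigma_\tau=\tau\mathbf I+\mathbf B\mathbf B^*$.

The eigenvector $\mathbf u$ defining the pivot satisfies $\|\mathbf H_T\mathbf u\|^2=\lambda_p$ and $|u_e|^2\ge1/p$. Dividing by $u_e$ gives
$$\mathbf h_e=\mathbf B\mathbf a+\mathbf w,\qquad |a_k|\le1,\qquad\|\mathbf w\|^2\le p\tau .$$
Thus $\mathbf h_e=\mathbf F\mathbf y$, where $\mathbf F=[\mathbf B,\sqrt\tau\,\mathbf I]$ and $\|\mathbf y\|^2\le2p$. Since $\mathbf F\mathbf F^*=\boldsymbol\Sigma_\tau$ and $\mathbf F^*(\mathbf F\mathbf F^*)^{-1}\mathbf F$ is an orthogonal projection,
$$\mathbf h_e^*\boldsymbol\Sigma_\tau^{-1}\mathbf h_e\le2p .$$
Moreover $\tau+\lambda_k\le3(\rho^{-1}+\lambda_k)$ for each $k$, so
$$\det\boldsymbol\Sigma_\tau\le\det(\tau\mathbf I+\mathbf H_T\mathbf H_T^*)=\tau^{N_R-p}\prod_{k=1}^p(\tau+\lambda_k)\le2^{N_R}3^pv .$$

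Hence $\mathbf h_e$ lies in one of those ellipsoids $\{\mathbf h:\mathbf h^*\boldsymbol\Sigma_\tau^{-1}\mathbf h\le2p\}$ for which $\det\boldsymbol\Sigma_\tau\le2^{N_R}3^pv$. This family has $O(\log\rho)$ members and is determined by $\mathbf B$. By (2), each member has conditional probability at most $Cv$. ∎

### Appendix C: Proof of Lemma IV

For $p\le N_R$,
$$g(p)-g(1)=d_{p,N_R}(ps)-N_R(1-s).$$
This is linear in $s$ between the points $s=k/p$, where it equals $(p-k)(N_R-k-N_R/p)$. For $k\le p-1$, the second factor is at least $(p-1)(N_R-p)/p$. Hence $g(p)>g(1)$ whenever $1<p<N_R$ and $s<1$. The hypothesis of the lemma therefore forces $N_R\le p\le L$.

Let $\psi$ interpolate $y^2$ linearly between the integers. For $m\ge N_R$ and $0\le y\le N_R$,
$$d_{m,N_R}(N_R-y)=\psi(y)+(m-N_R)y,$$
as both sides agree at integer $y$. With $y_p=N_R-ps$, this gives $g(L)=d_{N_T,N_R}(r)$ and
$$g(p)-g(1)=\big[\psi(y_p)-y_p\big]+(p-N_R)(y_p-Js). \tag{13}$$
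The function $\psi(y)-y$ vanishes on $[0,1]$, and it is positive and increasing for $y>1$.

Suppose $p>N_R$. Then $g(p)\le g(1)$ forces $y_p\le Js$. As $p$ increases, $y_p$ does not increase, so neither term of (13) increases. Thus $g(L)\le g(p)$.

Suppose $p=N_R\ge2$. Then $g(p)\le g(1)$ forces $g(p)=g(1)$ and $y_p\le1$, whence $s\ge1/2$. If $L=p$, there is nothing more to prove. If $L>p$, then $y_L\le1-s\le Js$, and (13) gives $g(L)\le g(1)=g(p)$. ∎
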